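\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wo}{\mathrm{WO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\pd}{\mathbf{PD}}
\newcommand{\bpi}{\boldsymbol{\Pi}^0}
\newcommand{\bsig}{\boldsymbol{\Sigma}^0}

\title{Borel ranks in the projective hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Kechris, D.~Marker and R.~Sami have computed the supremum of the Borel ranks of those lightface $\Sigma^1_1$-sets that happen to be Borel. It is the supremum $\gamma^1_2$ of the minima of all non-empty $\Pi^1_2$-sets of countable ordinals. The present paper treats the remaining levels of the projective hierarchy. Assuming either $V=L$ or projective determinacy, we show that the supremum for $\Sigma^1_n$-sets and the one for $\Delta^1_{n+1}$-sets are both equal to $\gamma^1_{n+1}$, for every $n\geq 1$. We also show that the result for $\Sigma^1_2$-sets is independent of $\zfc$, in contrast to the one for $\Sigma^1_1$-sets.
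\end{abstract}

\maketitle

\section{Introduction}

According to a theorem of A.~Kechris, D.~Marker and R.~Sami~\cite{kms}, it is provable in $\zfc$ that the following describe the same countable ordinal, which is known as $\gamma^1_2$:
\begin{enumerate}[label=(\roman*)]
\item the supremum of the Borel ranks of all lightface $\Sigma^1_1$-sets that are Borel,
\item the supremum of the ordinals $\min T$, where $T$ ranges over the non-empty lightface $\Pi^1_2$-sets of countable ordinals.
\end{enumerate}
The point of~(i) is that the sets need not have effective Borel codes. For $\Delta^1_1$-sets, such codes are supplied by the Suslin--Kleene theorem, so that the corresponding supremum is $\omega_1^{\mathrm{CK}}$ (see~\cite{moschovakis} for background). A $\Sigma^1_1$-set can be Borel for a much less effective reason. Indeed, $\gamma^1_2$ exceeds the supremum $\delta^1_2$ of the order types of all $\Delta^1_2$-well orders of~$\omega$.

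The cited paper also shows that $V=L$ implies $\gamma^1_2=\delta^1_3$, and it contains related results on the separation of $\Pi^1_{2n+1}$-sets by Borel sets. More recently, M.~Carl, P.~Schlicht and P.~Welch~\cite{csw} have shown that $\gamma^1_2$ is the supremum of the countable lengths of $\Pi^1_1$- and of $\Sigma^1_2$-ranks. This has led them to study $\Sigma^1_2$-sets that are Borel. They observe that such a set need not have a Borel code in $L$, even if one admits codes that are only countable in~$V$. One is thus left with the question of how large the Borel rank of a lightface set can be, on the second and on all higher levels of the projective hierarchy. To the best of our knowledge, these suprema have not been determined before.

In order to state our result, we write $\beta(\Gamma)$ for the supremum of the Borel ranks of all Borel sets in a lightface class~$\Gamma$. For $m\geq 2$, the ordinal $\gamma^1_m$ is defined as in~(ii), with $\Pi^1_m$ at the place of~$\Pi^1_2$. We will show that
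\begin{equation}\label{eq:main}
\beta(\Sigma^1_n)=\beta(\Pi^1_n)=\beta(\Delta^1_{n+1})=\gamma^1_{n+1}
\end{equation}
holds for all $n\geq 1$, if one assumes either $V=L$ or the axiom $\pd$ of projective determinacy (see Theorem~\ref{thm:main}). The common value is $\delta^1_{n+2}$ under $V=L$, while it is $\delta^1_{n+1}$ under $\pd$ when $n$ is even. In particular, the supremum for $\Sigma^1_2$-sets is $\delta^1_4$ in the first case and $\delta^1_3$ in the second.

Since~\eqref{eq:main} follows from two hypotheses with opposite structure theories, one might expect that it is a theorem of~$\zfc$. This is not the case: we will construct a generic extension of $L$ that satisfies
\begin{equation*}
\beta(\Sigma^1_2)<\gamma^1_3
\end{equation*}
(see Theorem~\ref{thm:independence}). Hence the theorem of Kechris, Marker and Sami extends to the second level under both standard hypotheses, but not outright. We do not prove the corresponding independence result for $n\geq 3$, and we do not decide whether $\zfc$ proves $\beta(\Delta^1_2)=\gamma^1_2$.

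Let us explain the ideas behind the proofs. To bound the rank of a Borel set $A$ in $\Delta^1_{n+1}$, we want to see that the bounded set
\begin{equation*}
\{\alpha<\omega_1\,|\,A\notin\bpi_\alpha\}
\end{equation*}
is $\Sigma^1_{n+1}$. Its obvious definition quantifies over all Borel codes and has complexity~$\Pi^1_{n+2}$. Under $V=L$ one can circumvent this, by replacing the quantifier over codes with a quantifier over levels of the constructible hierarchy. Under $\pd$ we look for analytic subsets of $A$ and of its complement that cannot be separated by a $\bpi_\alpha$-set, and on which the witnesses for the two $\Sigma^1_{n+1}$-definitions can be chosen continuously. Determinacy provides continuous choices on a comeagre set only. It turns out that this suffices if we work with the Gandy--Harrington topology, due to results of A.~Louveau~\cite{louveau}.

For the lower bound, we consider a bounded $\Sigma^1_{n+1}$-set of ordinals. We need to remove the existential quantifier from its definition, in such a way that the result is a Borel set. Under $V=L$ it is enough to select one code and one witness for each ordinal. Under $\pd$ and for odd $n$, we can select a witness for each code, but we have no means to select a code for each ordinal, and the selected witnesses need not form a Borel set. Our solution is to replace the witness for a given code by a canonical name for the witness of a generic code. This name varies continuously under permutations of~$\omega$. The construction rests on the category transforms of R.~Vaught~\cite{vaught}. For even $n$ we can rely on a basis theorem of Kechris~\cite{kechris-ordinals}.

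To obtain the independence result, we iterate Sacks forcing along a large countable ordinal~$\lambda$. In the extension, a $\Sigma^1_3$-formula can measure $\lambda$ by counting degrees of constructibility. On the other hand, we will see that each $\Sigma^1_2$-set that is Borel has a constructible code, whose height does not depend on~$\lambda$. That definable Borel sets have codes in the ground model is known for several one-step extensions, by work of V.~Kanovei and V.~Lyubetsky~\cite{kl-codes,kl-elements}. We give a direct proof for the iteration.

\section{Borel ranks and definable ordinals}\label{sect:ranks}

In this section we fix notation and prove two lemmas in~$\zfc$. The first relates two ways of measuring definable sets of ordinals. The second will be the source of all our lower bounds.

By a real we mean an element of the Cantor space~$2^\omega$. Finite powers of this space are identified with $2^\omega$, and sets of finite objects are identified with reals. The classes $\Sigma^1_n$, $\Pi^1_n$ and $\Delta^1_n$ are lightface throughout, while the Borel classes $\bsig_\alpha$ and $\bpi_\alpha$ are boldface. We write $\wo$ for the $\Pi^1_1$-set of well orders with field~$\omega$, and $|w|$ for the order type of $w\in\wo$. By a set of ordinals we always mean a set $S$ of countably infinite ordinals. We say that $S$ lies in a class $\Gamma$ if this holds for $\{w\in\wo\,|\,|w|\in S\}$, and that $S$ is bounded if we have $\sup S<\omega_1$.

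We also fix one of the standard systems of Borel codes. Each code $c\in 2^\omega$ determines a Borel set $B_c\subseteq 2^\omega$ and has a height $\|c\|<\omega_1$. For infinite $\alpha$, the sets $B_c$ with $\|c\|\leq\alpha$ are precisely the $\bpi_\alpha$-sets. The statement that $c$ is a code with $\|c\|\leq|w|$ has a $\Sigma^1_1$- and a $\Pi^1_1$-definition, which are valid for all $w\in\wo$. The same holds for the statement $x\in B_c$, with definitions that are valid for all codes~$c$.

\begin{definition}
The rank $\rk(A)$ of a Borel set $A\subseteq 2^\omega$ is the least $\alpha\geq 1$ with $A\in\bsig_\alpha\cup\bpi_\alpha$. For a lightface class $\Gamma$ and for $m\geq 2$ we put
\begin{align*}
\beta(\Gamma)&:=\sup\{\rk(A)\,|\,A\subseteq 2^\omega\text{ is Borel and lies in }\Gamma\},\\
\gamma^1_m&:=\sup\{\min T\,|\,T\text{ is a non-empty $\Pi^1_m$-set of ordinals}\},\\
\delta^1_m&:=\sup\{|w|\,|\,w\in\wo\text{ is a $\Delta^1_m$-real}\}.
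\end{align*}
\end{definition}

All three are suprema of countably many countable ordinals. Since the rank is invariant under complements, we have
\begin{equation}\label{eq:trivial}
\beta(\Sigma^1_n)=\beta(\Pi^1_n)\leq\beta(\Delta^1_{n+1}).
\end{equation}
The following observations are standard.

\begin{lemma}\label{lem:gamma}
For each $m\geq 2$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item if $T$ is a non-empty $\Pi^1_m$-set of ordinals, then we have $\min T<\gamma^1_m$,
\item if $S$ is a bounded $\Sigma^1_m$-set of ordinals, then there is an infinite $\eta<\gamma^1_m$ that lies strictly above all elements of~$S$,
\item each infinite $\alpha<\gamma^1_m$ is an element of a bounded $\Sigma^1_m$-set of ordinals.
\end{enumerate}
In particular, $\gamma^1_m$ is a limit ordinal.
\end{lemma}
\begin{proof}
The proper initial segments of $w\in\wo$ are determined by natural numbers. Hence the classes $\Sigma^1_m$ and $\Pi^1_m$ are closed under quantification over the infinite ordinals below~$|w|$.

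(a) The set $\{\eta\,|\,\xi\in T\text{ for some }\xi<\eta\}$ is $\Pi^1_m$ and has minimum $\min T+1$.

(b) The infinite countable ordinals that lie strictly above all elements of $S$ form a non-empty $\Pi^1_m$-set. Apply~(a) to this set.

(c) Pick a non-empty $\Pi^1_m$-set $T$ with $\alpha<\min T$. The infinite ordinals $\xi$ such that no $\eta\leq\xi$ lies in $T$ form a $\Sigma^1_m$-set. This set contains $\alpha$ and is bounded by $\min T$.
\end{proof}

A Borel set of codes for ordinals can be converted into a set of high rank, even if each code is accompanied by an auxiliary real:

\begin{lemma}\label{lem:high-rank}
Consider a set $C\subseteq\wo\times 2^\omega$ that is Borel and $\Pi^1_n$, for some $n\geq 1$. For any element $(w_0,y_0)\in C$ we have $|w_0|\leq\beta(\Pi^1_n)$.
\end{lemma}
\begin{proof}
Let $A$ be the set of all tuples $(w,y,c,x)$ such that we have $(w,y)\in C$, the real $c$ is a Borel code with $\|c\|\leq|w|$, and we have $x\in B_c$. The $\Pi^1_1$-definitions of the last two conditions show that $A$ is~$\Pi^1_n$. Since $C$ is Borel, they also show that $A$ is coanalytic. The $\Sigma^1_1$-definitions show that $A$ is analytic, so that it is Borel by Suslin's theorem. Every set in $\bpi_{|w_0|}$ is a section of $A$, at a suitable triple $(w_0,y_0,c)$. Hence $A$ does not lie in $\bsig_{|w_0|}$, which yields $\rk(A)\geq|w_0|$.
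\end{proof}

\section{Borel sets in the constructible universe}\label{sect:L}

The present section establishes~\eqref{eq:main} under the assumption $V=L$. We rely on the classical analysis of J.~Addison~\cite{addison} (see also~\cite[Section~5A]{moschovakis}): the order $<_L$ of construction is a $\Sigma^1_2$-well order of the reals, and each class $\Sigma^1_m$ with $m\geq 2$ is closed under the bounded quantifier $\forall_{y<_Lx}$. Let us also recall that the reals in $L_{|w|}$ have an enumeration that is $\Delta^1_1$ in $w\in\wo$, uniformly. For $m\geq 2$, it follows that $\Pi^1_m$ is closed under existential quantification over the reals in $L_{|w|}$.

Our first step is a substitute for uniformization, which is folklore.

\begin{lemma}[$V=L$]\label{lem:unique-witness}
For $n\geq 1$, any $\Sigma^1_{n+1}$-set $A$ is the projection of a $\Pi^1_n$-set that contains exactly one pair $(x,y)$ for each $x\in A$.
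\end{lemma}
\begin{proof}
We argue by induction over~$n$. The case of $n=1$ holds by Kond\^o's uniformization theorem. For $n\geq 2$, write $A$ as the projection of a $\Pi^1_n$-set~$P$. The set
\begin{equation*}
M:=\{(x,y)\,|\,\forall_{y'<_Ly}\,(x,y')\notin P\}
\end{equation*}
is $\Sigma^1_n$. Inductively, it is the projection of a $\Pi^1_{n-1}$-set $Q$ that contains exactly one triple $(x,y,z)$ for each $(x,y)\in M$. Consider the $\Pi^1_n$-set
\begin{equation*}
\{(x,(y,z))\,|\,(x,y)\in P\text{ and }(x,y,z)\in Q\}.
\end{equation*}
For an element of this set, $y$ must be the $<_L$-least witness for $x\in A$, and $z$ is determined by $x$ and~$y$. Conversely, these data exist for every $x\in A$.
\end{proof}

Both inequalities are now within reach:

\begin{proposition}[$V=L$]\label{prop:L}
For each $n\geq 1$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item any Borel set in $\Delta^1_{n+1}$ has rank below $\gamma^1_{n+1}$,
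\item we have $\gamma^1_{n+1}\leq\beta(\Pi^1_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Given a Borel set $A$ in $\Delta^1_{n+1}$, let $T$ consist of the infinite $\eta<\omega_1$ such that $L_\eta$ contains a Borel code $c$ with $\|c\|\leq\eta$ and $B_c=A$. The inclusion $B_c\subseteq A$ is $\Pi^1_{n+1}$ by the $\Pi^1_{n+1}$-definition of $A$, and the converse inclusion is $\Pi^1_{n+1}$ by the $\Sigma^1_{n+1}$-definition. Hence $T$ is a $\Pi^1_{n+1}$-set of ordinals. It is non-empty because all reals lie in $L_{\omega_1}$. By Lemma~\ref{lem:gamma} we get $\rk(A)\leq\min T<\gamma^1_{n+1}$.

(b) Consider an infinite $\alpha<\gamma^1_{n+1}$, and use Lemma~\ref{lem:gamma} to find a bounded $\Sigma^1_{n+1}$-set $S$ of ordinals with $\alpha\in S$. The set
\begin{equation*}
W:=\{w\in\wo\,|\,|w|\in S\text{ and no $v<_Lw$ is isomorphic to }w\}
\end{equation*}
is $\Sigma^1_{n+1}$ and contains exactly one code for each element of~$S$. By the previous lemma, $W$ is the injective projection of a $\Pi^1_n$-set~$C$. The latter is countable and hence Borel. Lemma~\ref{lem:high-rank} yields $\alpha\leq\beta(\Pi^1_n)$. This suffices because $\gamma^1_{n+1}$ is a limit.
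\end{proof}

For $m=2$, the following identification is contained in~\cite{kms}.

\begin{lemma}[$V=L$]\label{lem:gamma-L}
We have $\gamma^1_m=\delta^1_{m+1}$ for all $m\geq 2$.
\end{lemma}
\begin{proof}
Given a non-empty $\Pi^1_m$-set $T$ of ordinals, consider the $<_L$-least $w\in\wo$ with $|w|\in T$. Since $\{w\}$ is a $\Sigma^1_{m+1}$-set, the real $w$ is $\Delta^1_{m+1}$. We thus obtain $\min T\leq|w|\leq\delta^1_{m+1}$. Conversely, assume that $w\in\wo$ is a $\Delta^1_{m+1}$-real. Lemma~\ref{lem:unique-witness} provides a $\Pi^1_m$-set of the form $C=\{(w,y)\}$. Let $T$ consist of the countable $\eta$ such that $L_\eta$ contains a pair $(w',y')\in C$ with $|w'|\leq\eta$. This is a non-empty $\Pi^1_m$-set with $|w|\leq\min T$.
\end{proof}

\section{From determinacy to upper bounds}\label{sect:upper}

In this section we use $\pd$ to show that the Borel sets in $\Delta^1_{n+1}$ have rank below~$\gamma^1_{n+1}$. Only two consequences of determinacy are needed here: in any Polish space, the projective sets have the Baire property, and every projective relation can be uniformized by a projective function (see~\cite[Sections~38 and~39]{kechris-book}).

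Let us recall the relevant effective topologies. For a real $z$, the Gandy--Harrington topology $\mathcal T^z$ on $2^\omega$ is generated by the $\Sigma^1_1(z)$-sets. It refines the usual topology and satisfies the Baire category theorem. Furthermore, the set
\begin{equation*}
\Omega^z:=\{x\in 2^\omega\,|\,\omega_1^{(x,z)}=\omega_1^z\}
\end{equation*}
is dense and open for $\mathcal T^z$, and it is a Polish space with the induced topology (see~\cite[Appendix~A]{gao}). For infinite $\alpha<\omega_1^z$, let $\mathcal T^z_\alpha$ be the coarser topology that is generated by the $\Sigma^1_1(z)$-sets in $\bigcup_{\xi<\alpha}\bpi_\xi$. We will use the following results from~\cite{louveau}, in relativized form.

\begin{theorem}[Louveau]\label{thm:louveau}
For any real $z$ and any infinite $\alpha<\omega_1^z$, we have the following:
\begin{enumerate}[label=(\alph*)]
\item the $\mathcal T^z_\alpha$-closure of a $\Sigma^1_1(z)$-set lies in $\Sigma^1_1(z)$ and in $\bpi_\alpha$,
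\item for each $D\in\bpi_\alpha$ there is a $\mathcal T^z_\alpha$-closed set $D^*$ such that the symmetric difference $D\mathbin\triangle D^*$ is $\mathcal T^z$-meagre,
\item if some $\bpi_\alpha$-set separates one $\Sigma^1_1(z)$-set from another, then so does a set $B_c$ with $\|c\|\leq\alpha$, for a code $c$ in $\Delta^1_1(z)$.
\end{enumerate}
\end{theorem}

Here we say that $D$ separates $A_0$ from $A_1$ if we have $A_0\subseteq D$ and $A_1\cap D=\emptyset$. The argument by which Louveau deduces~(c) also shows that one cannot lower the rank of a set by discarding a meagre part of the space:

\begin{lemma}\label{lem:robust}
Consider a $\Delta^1_1(z)$-set $A$ and an infinite $\alpha<\omega_1^z$ with $A\notin\bpi_\alpha$. If $G$ is $\mathcal T^z$-comeagre, then no $\bpi_\alpha$-set separates $A\cap G$ from $G\backslash A$.
\end{lemma}
\begin{proof}
Aiming at a contradiction, assume that $D\in\bpi_\alpha$ is a separating set. Then $A\mathbin\triangle D$ is $\mathcal T^z$-meagre. Part~(b) of the theorem yields a $\mathcal T^z_\alpha$-closed set $D^*$ such that $A\mathbin\triangle D^*$ is $\mathcal T^z$-meagre as well. The set $A\backslash D^*$ is open and meagre for $\mathcal T^z$, and hence empty. It follows that $D^*$ includes the $\mathcal T^z_\alpha$-closure $H$ of~$A$. By part~(a), the set $H\backslash A$ is $\Sigma^1_1(z)$ and hence $\mathcal T^z$-open. As a subset of $D^*\backslash A$ it is meagre, so that it is empty as well. We obtain $A=H\in\bpi_\alpha$, against our assumption.
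\end{proof}

This allows us to save a quantifier in the description of Borel ranks.

\begin{proposition}[$\pd$]\label{prop:upper}
If $A$ is a Borel set in $\Delta^1_{n+1}$ with $n\geq 1$, then
\begin{equation*}
S:=\{\alpha\,|\,\omega\leq\alpha<\omega_1\text{ and }A\notin\bpi_\alpha\}
\end{equation*}
is a $\Sigma^1_{n+1}$-set of ordinals. As a consequence, we have $\rk(A)<\gamma^1_{n+1}$.
\end{proposition}
\begin{proof}
Pick $\Pi^1_n$-sets $P,Q\subseteq 2^\omega\times 2^\omega$ that project onto $A$ and $2^\omega\backslash A$, respectively. We claim that an infinite $\alpha<\omega_1$ lies in $S$ if, and only if, there are continuous functions $f=(f_0,f_1)$ and $g=(g_0,g_1)$ from $\omega^\omega$ into $2^\omega\times 2^\omega$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item we have $\rng(f)\subseteq P$ and $\rng(g)\subseteq Q$,
\item no $\bpi_\alpha$-set separates $\rng(f_0)$ from $\rng(g_0)$.
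\end{enumerate}
If~(i) holds, then $A$ separates $\rng(f_0)$ from $\rng(g_0)$, so that~(ii) yields $\alpha\in S$.

For the converse we assume $\alpha\in S$. Since $A$ is Borel, there is a real $z$ such that $A$ is $\Delta^1_1(z)$ and we have $\alpha<\omega_1^z$. By uniformization, we get a projective function $u:2^\omega\to 2^\omega$ with $(x,u(x))\in P\cup Q$ for all~$x$. The inclusion of the Polish space $(\Omega^z,\mathcal T^z)$ into $2^\omega$ is continuous. Hence the restriction of $u$ is a projective function on this space, and thus Baire measurable. It follows that $u$ is $\mathcal T^z$-continuous on a dense $G_\delta$-subset $G$ of~$\Omega^z$. As the latter is dense and open, $G$ is comeagre in $(2^\omega,\mathcal T^z)$. Lemma~\ref{lem:robust} shows that no $\bpi_\alpha$-set separates $A\cap G$ from $G\backslash A$. In particular, both sets are non-empty. They are also Polish for $\mathcal T^z$, because $A$ is clopen in this topology. We may thus pick $\mathcal T^z$-continuous surjections
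\begin{equation*}
f_0:\omega^\omega\to A\cap G\quad\text{and}\quad g_0:\omega^\omega\to G\backslash A.
\end{equation*}
These are continuous for the usual topology, and so are $f_1:=u\circ f_0$ and $g_1:=u\circ g_0$. Properties~(i) and~(ii) hold by construction.

It remains to count quantifiers. We represent continuous functions by monotone maps on finite sequences. The statement that a given real represents a total function is $\Pi^1_1$, and~(i) is $\Pi^1_n$. For $\alpha=|w|$, part~(c) of Theorem~\ref{thm:louveau} shows that~(ii) fails precisely if there is a code $c$ in $\Delta^1_1(f,g,w)$ with $\|c\|\leq|w|$ and
\begin{equation*}
\forall_{e\in\omega^\omega}\,(f_0(e)\in B_c\land g_0(e)\notin B_c).
\end{equation*}
This is a $\Pi^1_1$-statement, by Kleene's theorem on restricted quantification (see~\cite[4D.3]{moschovakis}). Altogether, $S$ is $\Sigma^1_{n+1}$. It is bounded because $A$ is Borel. Now Lemma~\ref{lem:gamma} provides an infinite $\eta<\gamma^1_{n+1}$ with $\eta\notin S$, which entails $\rk(A)\leq\eta$.
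\end{proof}

\section{Constructing Borel sets of high rank}\label{sect:lower}

The aim of this section is to derive $\gamma^1_{n+1}\leq\beta(\Pi^1_n)$ from $\pd$, which will complete the proof of~\eqref{eq:main}. Due to periodicity, the argument depends on the parity of~$n$.

We begin with the odd case. Let $S_\infty$ be the Polish group of permutations of~$\omega$. It has a basis of sets $N_s=\{g\in S_\infty\,|\,s\subseteq g\}$, where $s$ ranges over the finite partial injections from $\omega$ to~$\omega$. Given a binary relation $w$ on $\omega$, we write $g\cdot w$ for its image under $g\in S_\infty$. The quantifier $\forall^*_g$ expresses that a statement holds for comeagre many~$g$. Under $\pd$, the following hold for odd~$n$:
\begin{itemize}
\item every $\Pi^1_n$-relation has a $\Pi^1_n$-uniformization, by the theorem of Y.~Moschovakis (see~\cite[Section~6C]{moschovakis}),
\item the class $\Pi^1_n$ is closed under $\forall^*_g$, by a theorem of Kechris~\cite{kechris-category}.
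\end{itemize}
The second result is usually stated for $g\in\omega^\omega$. It applies to our situation because $S_\infty$ is recursively homeomorphic to the Baire space.

\begin{definition}\label{def:name}
A name is a set $t$ of triples $(s,i,j)$, with a finite partial injection $s$ and numbers $i<\omega$ and $j<2$, such that the following holds for all $s$, $i$ and~$j$:
\begin{enumerate}[label=(\roman*)]
\item there are $s'\supseteq s$ and $j'<2$ with $(s',i,j')\in t$,
\item we have $(s,i,j)\in t$ if, and only if, $N_s$ is disjoint from all sets $N_{s'}$ with $(s',i,1-j)\in t$.
\end{enumerate}
Given a name $t$ and $g\in S_\infty$, we put $t[g](i):=j$ if there is an $s\subseteq g$ with $(s,i,j)\in t$.
\end{definition}

The property of being a name is arithmetical. By~(ii), the clause for $t[g](i)$ assigns at most one value. By~(i), it defines a real $t[g]$ for comeagre many~$g$. Names are canonical in the following sense.

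\begin{lemma}\label{lem:name}
For any Baire measurable $F:S_\infty\to 2^\omega$, there is a unique name $t$ with $\forall^*_g\,(t[g]=F(g))$. It is given by
\begin{equation*}
t=\{(s,i,j)\,|\,F(g)(i)=j\text{ for comeagre many }g\in N_s\}.
\end{equation*}
\end{lemma}
\begin{proof}
Let us first consider the displayed set~$t$. Each set $\{g\,|\,F(g)(i)=j\}$ has the Baire property. Its intersection with $N_s$ is thus non-meagre precisely if it is comeagre in some $N_{s'}$ that meets~$N_s$. This yields both conditions from Definition~\ref{def:name}. For each triple $(s,i,j)\in t$, we have $F(g)(i)=j$ for all $g\in N_s$ outside of a meagre set. As there are only countably many triples, we get $\forall^*_g\,(t[g]=F(g))$.

Now let $t'$ be any name with $\forall^*_g\,(t'[g]=F(g))$. It is immediate that we have $t'\subseteq t$. Given $(s,i,j)\notin t'$, condition~(ii) yields a triple $(s',i,1-j)\in t'$ such that $N_s\cap N_{s'}$ is non-empty. On this open set we have $F(g)(i)=1-j$ for comeagre many $g$, so that we get $(s,i,j)\notin t$.
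\end{proof}

We can now remove the existential quantifier from a bounded $\Sigma^1_{n+1}$-set of ordinals, without leaving the realm of Borel sets.

\begin{proposition}[$\pd$]\label{prop:odd}
Consider a bounded $\Sigma^1_{n+1}$-set $S$ of ordinals, where $n$ is odd. Then $\{w\in\wo\,|\,|w|\in S\}$ is the projection of a set $C$ that is Borel and~$\Pi^1_n$.
\end{proposition}
\begin{proof}
Put $W:=\{w\in\wo\,|\,|w|\in S\}$. By uniformization, there is a function $u:W\to 2^\omega$ whose graph $P$ is~$\Pi^1_n$. Let $C$ be the set of pairs $(w,t)$ such that $t$ is a name and we have
\begin{equation*}
\forall^*_g\,(t[g]\text{ is defined and }(g\cdot w,t[g])\in P).
\end{equation*}
This is a $\Pi^1_n$-set, by closure under the category quantifier. For $(w,t)\in C$ we get $g\cdot w\in W$ for some $g$, and hence $w\in W$. Conversely, consider any $w\in W$. The function $g\mapsto u(g\cdot w)$ is projective and hence Baire measurable. According to Lemma~\ref{lem:name}, there is a unique $t$ with $(w,t)\in C$, namely
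\begin{equation*}
t_w:=\{(s,i,j)\,|\,u(g\cdot w)(i)=j\text{ for comeagre many }g\in N_s\}.
\end{equation*}
So $C$ is the graph of the function $W\ni w\mapsto t_w$.

To show that $C$ is Borel, we fix $w\in W$ and let $h\in S_\infty$ vary. The homeomorphism $g\mapsto g\circ h$ maps $N_s$ onto $N_{s\circ h}$, where $s\circ h$ is defined on the preimage of the domain of~$s$. In view of $g\cdot(h\cdot w)=(g\circ h)\cdot w$, we can conclude
\begin{equation*}
(s,i,j)\in t_{h\cdot w}\quad\Leftrightarrow\quad(s\circ h,i,j)\in t_w.
\end{equation*}
For fixed $s$, the partial injection $s\circ h$ is locally constant in~$h$. It follows that
\begin{equation*}
S_\infty\ni h\mapsto(h\cdot w,t_{h\cdot w})
\end{equation*}
is continuous. This map is also injective, since well orders are rigid. By the Lusin--Suslin theorem, its range is Borel. The range is the part of $C$ that lies over the codes of~$|w|$. As $S$ is countable, $C$ is a countable union of such parts.
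\end{proof}

For even $n\geq 2$, we use two other known consequences of $\pd$:
\begin{itemize}
\item every non-empty $\Pi^1_{n+1}$-set of ordinals has an element $|w|$ such that $w\in\wo$ is a $\Delta^1_{n+1}$-real, by Kechris~\cite{kechris-ordinals},
\item every $\Delta^1_{n+1}$-set is the image of a $\Pi^1_n$-set under a recursive function that is injective on this set (see~\cite[6E.14]{moschovakis}).
\end{itemize}
The first of these yields $\gamma^1_{n+1}\leq\delta^1_{n+1}$. The converse inequality holds because $\{|w|\}$ is a $\Pi^1_{n+1}$-set of ordinals when $w\in\wo$ is a $\Delta^1_{n+1}$-real. Putting things together, we arrive at our main result.

\begin{theorem}\label{thm:main}
Assume $V=L$ or $\pd$. For each $n\geq 1$ we have
\begin{equation*}
\beta(\Sigma^1_n)=\beta(\Pi^1_n)=\beta(\Delta^1_{n+1})=\gamma^1_{n+1},
\end{equation*}
and none of the three suprema on the left is attained. The common value is $\delta^1_{n+2}$ if $V=L$ holds. It is $\delta^1_{n+1}$ if $\pd$ holds and $n$ is even.
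\end{theorem}
\begin{proof}
Under $V=L$, the claims follow from~\eqref{eq:trivial}, Proposition~\ref{prop:L} and Lemma~\ref{lem:gamma-L}. Now assume $\pd$. Proposition~\ref{prop:upper} shows that each Borel set in $\Delta^1_{n+1}$ has rank below $\gamma^1_{n+1}$, and we have just seen $\gamma^1_{n+1}=\delta^1_{n+1}$ for even~$n$. In view of~\eqref{eq:trivial}, it remains to establish $\gamma^1_{n+1}\leq\beta(\Pi^1_n)$.

Assume that $n$ is odd. By Lemma~\ref{lem:gamma}, any infinite $\alpha<\gamma^1_{n+1}$ lies in a bounded $\Sigma^1_{n+1}$-set of ordinals. We can apply Lemma~\ref{lem:high-rank} to the set $C$ from Proposition~\ref{prop:odd}, in order to get $\alpha\leq\beta(\Pi^1_n)$. This suffices because $\gamma^1_{n+1}$ is a limit.

Assume that $n$ is even, and consider a $\Delta^1_{n+1}$-real $w\in\wo$. The singleton $\{w\}$ is a $\Delta^1_{n+1}$-set. Hence it is the image of a $\Pi^1_n$-singleton $\{y\}$ under a recursive function, where we may take $y\in 2^\omega$ by passing to its graph. Then $C:=\{(w,y)\}$ is Borel and $\Pi^1_n$, so that Lemma~\ref{lem:high-rank} yields $|w|\leq\beta(\Pi^1_n)$. We thus obtain $\gamma^1_{n+1}=\delta^1_{n+1}\leq\beta(\Pi^1_n)$.
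\end{proof}

\section{Borel sets in iterated Sacks models}\label{sect:sacks}

In this final section we show that $\beta(\Sigma^1_2)=\gamma^1_3$ can fail. The main task is to prove that definable Borel sets have constructible codes after a countable iteration of Sacks forcing.

We use Kanovei's~\cite{kanovei} presentation of the iteration. Working in $L$, fix a countably infinite ordinal $\lambda$ and put $K:=(2^\omega)^\lambda$. A continuous injection $h:K\to K$ is called projection-keeping if we have
\begin{equation*}
s\!\restriction\!\xi=t\!\restriction\!\xi\quad\Leftrightarrow\quad h(s)\!\restriction\!\xi=h(t)\!\restriction\!\xi
\end{equation*}
for all $s,t\in K$ and $\xi\leq\lambda$. The conditions are the ranges of projection-keeping maps, ordered by inclusion. Any product $\prod_{\xi<\lambda}P_\xi$ of non-empty perfect sets is a condition, as witnessed by a map that acts on each coordinate separately. Borel sets and functions from $L$ will be reinterpreted in the extension, via their codes. A generic filter is determined by the unique point $a\in K$ that lies in all its members. The following is known (see~\cite{kanovei} and also~\cite{miller}):
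\begin{enumerate}[label=(S\arabic*)]
\item We have $\omega_1^{L[a]}=\omega_1^L$, and each real in $L[a]$ has the form $F(a)$ for a Borel function $F:K\to 2^\omega$ that is coded in~$L$.
\item The degrees of constructibility of the reals in $L[a]$ are well ordered, with order type $\lambda+1$.
\end{enumerate}
If $h\in L$ is projection-keeping, then $X\mapsto h[X]$ is an isomorphism between the whole forcing and the part below $\rng(h)$. For generic $a$, it follows that $h(a)$ is a generic point in $\rng(h)$, with $L[h(a)]=L[a]$. In order to find suitable maps $h$, we use a well known version of J.~Mycielski's theorem~\cite{mycielski}.

\begin{lemma}\label{lem:mycielski}
Any non-meagre Borel subset of $(2^\omega)^\omega$ includes a product of non-empty perfect sets.
\end{lemma}
\begin{proof}
The given set is comeagre in a basic open set, which is a product of copies of~$2^\omega$. We may thus assume that it includes the intersection of a decreasing sequence of dense open sets~$O_m$. At stage $m$ of our construction, each coordinate carries a finite family of disjoint basic clopen sets. All but finitely many of these families are equal to $\{2^\omega\}$. Hence there are only finitely many boxes that arise by choosing one set from each family. We treat these boxes one after another, shrinking the clopen sets so that each box is contained in~$O_m$. Then we replace each set on a coordinate $k\leq m$ by two disjoint basic clopen subsets of diameter at most $2^{-m}$. In the limit, each coordinate carries a non-empty perfect set, and the product of these sets is contained in every~$O_m$.
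\end{proof}

The lemma applies to $K$ and to $K\times K$, since $\lambda$ is countably infinite. As mentioned in the introduction, the following extends results of Kanovei and Lyubetsky~\cite{kl-codes,kl-elements} to the iterated forcing.

\begin{proposition}\label{prop:sacks}
Assume that $A\subseteq 2^\omega$ is a Borel set in $L[a]$, and that it is definable there with parameters from~$L$. Then we have the following:
\begin{enumerate}[label=(\alph*)]
\item the set $A\cap L$ lies in $L$ and is Borel there,
\item if $A$ is non-empty, then so is $A\cap L$,
\item any Borel code $b\in L$ for $A\cap L$ is a code for $A$ in $L[a]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Pick an $\alpha<\omega_1^{L[a]}=\omega_1^L$ with $A\in\bpi_\alpha$. Then $A$ is a section of the standard universal $\bpi_\alpha$-set, which is coded in~$L$. By~(S1), we find a Borel set $R'\subseteq K\times 2^\omega$ and a Borel function $F':K\to 2^\omega$, both coded in $L$, such that $A$ is the section $R'_a=\{x\,|\,(a,x)\in R'\}$ and such that we have $F'(a)\in A$ unless $A$ is empty. Using the definition of $A$, we can express these facts in the forcing language. They are thus forced by some condition $\rng(h_0)$. Put
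\begin{equation*}
R:=\{(t,x)\,|\,(h_0(t),x)\in R'\}\quad\text{and}\quad F:=F'\circ h_0.
\end{equation*}
For any projection-keeping $h\in L$, the point $h_0(h(a))$ is generic, lies in $\rng(h_0)$ and generates the same model as~$a$. Since $A$ is defined in that model without reference to the generic point, we obtain
\begin{equation}\label{eq:homogeneous}
A=R_{h(a)},\quad\text{and}\quad F(h(a))\in A\text{ unless $A$ is empty}.
\end{equation}

(a) For a real $x\in L$, consider the Borel set $R^x:=\{t\in K\,|\,(t,x)\in R\}$. Assume that it is non-meagre in~$L$. Then Lemma~\ref{lem:mycielski} yields a projection-keeping $h\in L$ with $\rng(h)\subseteq R^x$. This inclusion remains true in $L[a]$, by $\Pi^1_1$-absoluteness. Hence we get $x\in R_{h(a)}=A$. In the same way, we get $x\notin A$ if the complement of $R^x$ is non-meagre. It follows that $R^x$ is comeagre for $x\in A$ and meagre for $x\notin A$. In particular, $A\cap L$ is the set of all $x$ such that $R^x$ is comeagre, as computed in~$L$. This set is Borel in $L$, by the theorem of Montgomery and Novikov (see~\cite[16.1]{kechris-book}).

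(b) Aiming at a contradiction, assume that $A$ is non-empty while $A\cap L$ is empty. By the proof of~(a), the set $R^x$ is meagre for every real $x\in L$. Working in $L$, we can use the Kuratowski--Ulam theorem to conclude that the Borel set
\begin{equation*}
E:=\{(t,s)\in K\times K\,|\,(t,F(s))\in R\}
\end{equation*}
is meagre. Apply Lemma~\ref{lem:mycielski} to its complement. This yields projection-keeping maps $h,h'\in L$ such that $\rng(h)\times\rng(h')$ is disjoint from~$E$, in $L$ and hence also in~$L[a]$. On the other hand, two applications of~\eqref{eq:homogeneous} give
\begin{equation*}
F(h'(a))\in A=R_{h(a)}.
\end{equation*}
This amounts to $(h(a),h'(a))\in E$, which is impossible.

(c) In $L[a]$, the set $A\mathbin\triangle B_b$ is Borel and definable with parameters from~$L$. It has no constructible element, since membership in $B_b$ is absolute. By~(b) it must be empty.
\end{proof}

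It remains to compare the two ordinals in the extension.

\begin{theorem}\label{thm:independence}
There is a generic extension of $L$ that satisfies $\beta(\Sigma^1_2)<\gamma^1_3$. Hence the equation $\beta(\Sigma^1_2)=\gamma^1_3$ is independent of $\zfc$, provided that the latter is consistent.
\end{theorem}
\begin{proof}
Let $\lambda$ be the value of $\beta(\Sigma^1_2)$ in~$L$. This ordinal is countably infinite in $L$, so that we can form the extension $L[a]$ as above.

Consider a $\Sigma^1_2$-set $A$ that is Borel in~$L[a]$. By Shoenfield's absoluteness theorem, $A\cap L$ is defined by the same $\Sigma^1_2$-formula in~$L$. Part~(a) of Proposition~\ref{prop:sacks} shows that it is Borel there. According to Theorem~\ref{thm:main}, its rank in $L$ lies strictly below~$\lambda$. Hence it has a code $b\in L$ with $\|b\|\leq\lambda$. By part~(c) of the proposition we get $A=B_b$ and thus $\rk(A)\leq\lambda$ in~$L[a]$. This shows that $L[a]$ satisfies $\beta(\Sigma^1_2)\leq\lambda$.

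Still working in $L[a]$, let $W$ be the set of $w\in\wo$ for which there is a sequence of reals $x_k$ with
\begin{equation*}
k<_wl\quad\Rightarrow\quad x_k\in L[x_l]\text{ and }x_l\notin L[x_k].
\end{equation*}
As the relation $x\in L[y]$ is $\Sigma^1_2$, the set $W$ is~$\Sigma^1_3$. From~(S2) we learn that $w\in W$ is equivalent to $|w|\leq\lambda+1$. So $\lambda$ lies in a bounded $\Sigma^1_3$-set of ordinals, and Lemma~\ref{lem:gamma} yields $\lambda<\gamma^1_3$ in~$L[a]$.

To conclude the independence result, we recall that $\beta(\Sigma^1_2)=\gamma^1_3$ holds in $L$, by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
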